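\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{A Short Proof of $\ell_1$ Row Sampling by Lewis Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the $\ell_1$ row sampling theorem of
Cohen and Peng. After $O(\log\log n)$ computations of approximate leverage
scores, one can sample $O(d\log d/\epsilon^2)$ rescaled rows of an $n\times d$
matrix $A$ that, with high probability, preserve $\norm{Ax}_1$ up to a factor of
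$1+\epsilon$ for every $x$. The sampling weights come from a decreasing iteration
that we analyze by following their sum, so the existence of exact Lewis weights
is never used. The sample is analyzed by a single exponential moment calculation,
based on the convexity of $e^t$ and the identity $\max\{a,b\}+\min\{a,b\}=a+b$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many computations on a tall matrix can be carried out on a small, reweighted set
of its rows. Given an $n\times d$ matrix $A$, the $\ell_1$ row sampling problem
asks for a matrix $S$ with few rows, and one nonzero entry in each, such that
\[
\norm{SAx}_1\approx_{1+\epsilon}\norm{Ax}_1\qquad\text{for all }x\in\R^d .
\]
We write $a\approx_\alpha b$ when $a/\alpha\le b\le\alpha a$.

The question was first studied in Banach space theory. Following
Schechtman~\cite{Sch87} and Bourgain, Lindenstrauss and Milman~\cite{BLM89},
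Talagrand~\cite{Tal90} used the change of density of Lewis~\cite{Lew78} to show
that $O(d\log d/\epsilon^2)$ rows suffice. Reis and Rothvoss~\cite{RR26} recently
removed the logarithm, though not by a polynomial time construction. Cohen and
Peng~\cite{CP15} made Talagrand's bound algorithmic by reducing it to a few
leverage score computations. We reprove their main theorem
\cite[Theorem~1.1]{CP15}, with the failure probability made explicit.

\begin{theorem}
\label{thm:main}
Let $A$ be an $n\times d$ matrix, and let $0<\epsilon,\delta\le1$. Using
$O(\log\log n)$ calls to a routine for $2$-approximate leverage scores of
matrices $WA$, with $W$ nonnegative and diagonal, we can sample a matrix $S$ with
\[
N=\left\lceil 512\,d\,\epsilon^{-2}\ln(32d/\delta)\right\rceil
\]
rows and one nonzero entry per row such that, with probability at least
$1-\delta$, we have $\norm{SAx}_1\approx_{1+\epsilon}\norm{Ax}_1$ for all
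$x\in\R^d$.
\end{theorem}

For any constant $C$, taking $\delta=d^{-C}$ gives $O(d\log d/\epsilon^2)$ rows
with high probability. As usual $\epsilon$ is taken to be bounded, since no
distortion allows fewer than $\operatorname{rank}(A)$ rows.

The elementary proof in~\cite{CP15} first bounds a random sign process for
matrices whose Lewis weights are all small. This step uses the Ledoux--Talagrand
comparison theorem and Khintchine's inequality. Sampling is then reduced to that
case by symmetrizing and appending an auxiliary matrix, which brings in matrix
Chernoff bounds, a net argument, and the stability and monotonicity of Lewis
weights. The result is $O(d\log(d/\epsilon)/\epsilon^2)$ rows. The count
$O(d\log d/\epsilon^2)$ is derived there from Talagrand's estimate, with constant
success probability \cite[Theorem~7.1]{CP15}. The weights are computed by
showing that an iteration contracts towards the exact Lewis weights, with a
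separate estimate for its starting point. The analysis of $\ell_1$ regression
in~\cite{PPP21} follows the same route.

Two recent papers obtain the sample count of Theorem~\ref{thm:main} for
independent sampling, so that count is not new. Dai and Kosov~\cite{DK26} treat
all $0<p\le2$ by lifting to spaces of polynomials and applying the Lieb--Tropp
inequality. Closest to our work, Neumayer, Sch\"afer and Ullrich~\cite{NSU26}
treat $p=1$ with explicit constants. They start from Lewis's existence theorem
and refer to~\cite{CP15} for computing the weights. They describe their proof as
Talagrand's approach combined with moment bounds in the Lewis basis, and our
comparison with it rests on that description.

Our contribution is the proof. We keep Talagrand's plan of passing to a linear
process and bounding it in Lewis position, but each step becomes a few lines of
direct calculation, and none of the tools named above is invoked.
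\begin{enumerate}
\item \emph{The weights} (Lemma~\ref{lem:step}). We need only one half of Lewis's
equation. If weights are never allowed to increase, this half holds at every
iteration, and Cauchy--Schwarz drives their sum down to $O(d)$. No fixed point or
convergence argument is involved.
\item \emph{Linearization} (Lemma~\ref{lem:swap}). One inequality about a single
sample removes both its mean and its absolute value. It does the work of
symmetrization and of the comparison theorem.
\item \emph{The maximum over $x$} (Lemma~\ref{lem:max}). Every $x$ with
$\norm{Ax}_1=1$ is a convex combination of signed, normalized rows, with
coefficients at most the weights. Convexity of $e^t$ then replaces the maximum by
a sum of total weight $O(d)$. No moment bounds or auxiliary matrices are needed.
\end{enumerate}

Several of the ingredients have earlier sources. One-sided Lewis weights appear
in \cite{Lee16,JLS22,WY23}. Our update is that of~\cite{CP15} with a cap added,
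and the idea of lowering overestimates while following their sum is used for
leverage scores in~\cite{CLMMPS15}. Inequality~\eqref{eq:maxmin} below is a
one-coordinate case of the comparison theorem of~\cite{LT89}, and we do not claim
it as new. The expansion of $x$ in Lemma~\ref{lem:max} is the projection identity
behind \cite[Lemma~8.2]{CP15}, and the bound on its coefficients is standard (see
\cite[Lemma~2.2]{NSU26}).

Section~\ref{sec:overview} states the two components of the proof and deduces
Theorem~\ref{thm:main} from them. Section~\ref{sec:compute} computes the weights,
and Section~\ref{sec:concentration} analyzes the sample.

\section{Background and Overview}
\label{sec:overview}

Let $a_i\in\R^d$ be the $i$th row of $A$, written as a column vector. For a
vector $w$ of weights, $W$ is the diagonal matrix with entries $w_i$. The
\emph{leverage scores} of $A$ are the diagonal entries of the orthogonal
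projection onto its column space. Both they and the guarantee of
Theorem~\ref{thm:main} depend only on that space, and zero rows can be ignored.
We therefore assume that $A$ has rank $d\ge1$ and no zero rows. The leverage
scores are then
\[
\tau_i(A)=a_i^T(A^TA)^{-1}a_i .
\]
A projection of rank $d$ has norm $1$ and trace $d$, which gives the only facts
about them that we need.

\begin{fact}
\label{fact:tau}
We have $0<\tau_i(A)\le1$ for all $i$, and $\sum_i\tau_i(A)=d$.
\end{fact}

The $\ell_1$ Lewis weights are defined by the equations
$\tau_i(W^{-1/2}A)=w_i$. We work with the corresponding inequalities.

\begin{definition}
\label{def:lewis}
Positive numbers $w_1,\dots,w_n$ are \emph{one-sided Lewis weights} for $A$ if
$\tau_i(W^{-1/2}A)\le w_i$ for all $i$. Equivalently,
\[
a_i^T(A^TW^{-1}A)^{-1}a_i\le w_i^2\qquad\text{for all }i.
\]
\end{definition}

Any such weights can be used for sampling, as we show in
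Section~\ref{sec:concentration}.

\begin{theorem}[$\ell_1$ Matrix Concentration Bound]
\label{thm:concentration}
Let $w$ be one-sided Lewis weights for $A$ with sum $D$, and let $\kappa>0$.
Suppose the numbers $p_i\ge\kappa w_i$ sum to an integer $N$. Let $S$ have $N$
independent rows, each equal to $e_i^T/p_i$ with probability $p_i/N$, where $e_i$
is the $i$th standard basis vector. Then for $0<\epsilon\le1$, with probability
at least $1-4De^{-\kappa\epsilon^2/16}$,
\[
(1-\epsilon)\norm{Ax}_1\le\norm{SAx}_1\le(1+\epsilon)\norm{Ax}_1
\qquad\text{for all }x\in\R^d .
\]
\end{theorem}

Exact Lewis weights have $D=d$, so this contains \cite[Theorem~2.3]{CP15}, with
$\log d$ in place of $\log N$. To obtain an algorithm we need one-sided weights
with a small sum. These are found in Section~\ref{sec:compute}.

\begin{lemma}
\label{lem:compute}
One-sided Lewis weights for $A$ with sum at most $8d$ can be computed using
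$\lceil\log_2\log_2(2n)\rceil$ calls to a routine for $2$-approximate leverage
scores of row rescalings of $A$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w$ from Lemma~\ref{lem:compute}, with sum $D\le8d$, and set $p_i=Nw_i/D$.
Then $p_i\ge\kappa w_i$ for $\kappa=64\epsilon^{-2}\ln(32d/\delta)$. Apply
Theorem~\ref{thm:concentration} with error $\epsilon/2$, noting that
$1-\epsilon/2\ge(1+\epsilon)^{-1}$. The failure probability is at most
$32d\,e^{-\kappa\epsilon^2/64}=\delta$.
\end{proof}

\section{Iteratively Computing One-Sided Lewis Weights}
\label{sec:compute}

The algorithm is shown in Figure~\ref{fig:iteration}. Each round keeps the
weights one-sided and moves their sum towards $4d$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
$w=\textsc{OneSidedWeights}(A)$
\begin{enumerate}
\item Start with $w_i=1$ for all $i$.
\item Repeat $T=\lceil\log_2\log_2(2n)\rceil$ times:
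\begin{enumerate}
\item Compute estimates $\tilde\tau_i\approx_2\tau_i(W^{-1/2}A)$ for all $i$.
\item Replace each $w_i$ by
$\widehat w_i=\min\bigl\{w_i,\sqrt{2w_i\tilde\tau_i}\bigr\}$.
\end{enumerate}
\item Output $w$.
\end{enumerate}
\end{minipage}}
\caption{A decreasing iteration for one-sided Lewis weights}
\label{fig:iteration}
\end{figure}

\begin{lemma}
\label{lem:step}
If $w$ are one-sided Lewis weights for $A$, then so are $\widehat w$, and
$\sum_i\widehat w_i\le2\sqrt{d\sum_iw_i}$.
\end{lemma}

\begin{proof}
Write $\tau_i=\tau_i(W^{-1/2}A)$. Since $0<\widehat w_i\le w_i$, we have
$A^T\widehat W^{-1}A\succeq A^TW^{-1}A$ in the positive semidefinite order.
Inversion reverses this order, so
\[
a_i^T(A^T\widehat W^{-1}A)^{-1}a_i\le a_i^T(A^TW^{-1}A)^{-1}a_i
=w_i\tau_i\le\min\{w_i^2,\,2w_i\tilde\tau_i\}=\widehat w_i^2 .
\]
For the sum, $\widehat w_i\le\sqrt{2w_i\tilde\tau_i}\le2\sqrt{w_i\tau_i}$. Now
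apply Cauchy--Schwarz and $\sum_i\tau_i=d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
The initial weights are one-sided because $\tau_i(A)\le1$, so by
Lemma~\ref{lem:step} all later weights are too. The ratio $\rho=\sum_iw_i/(4d)$
starts below $n$, and each round takes it to at most $\sqrt\rho$. After $T$
rounds, $\rho\le n^{1/2^T}\le2$.
\end{proof}

\section{A Direct Proof of the $\ell_1$ Matrix Concentration Bound}
\label{sec:concentration}

We now prove Theorem~\ref{thm:concentration}. Its hypothesis and conclusion are
unchanged when $A$ is multiplied on the right by an invertible matrix, so we may
assume that $A^TW^{-1}A=I$. In terms of the normalized rows $u_i=a_i/w_i$, this
and Definition~\ref{def:lewis} say that
\begin{equation}
\label{eq:position}
\sum_i u_ia_i^T=I\qquad\text{and}\qquad\norm{u_i}_2\le1 .
\end{equation}
By homogeneity it suffices to consider $x$ in the compact set
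$K=\{x:\norm{Ax}_1=1\}$. Every $\max_x$ below is over $K$.

The first lemma exchanges the error of one sample for a linear function of $x$.

\begin{lemma}
\label{lem:swap}
Let $v$ be a finitely supported random vector with the same distribution as $-v$.
For every continuous $H:K\to(0,\infty)$ and every $\lambda\in\R$,
\[
\E\max_xH(x)\,e^{\lambda(|v^Tx|-\E|v^Tx|)}\le\E\max_xH(x)\,e^{2\lambda v^Tx}.
\]
\end{lemma}

\begin{proof}
Let $F(z)=\max_xH(x)e^{z^Tx}$. For every $z\in\R^d$,
\begin{equation}
\label{eq:maxmin}
\max_xH(x)e^{|z^Tx|}+\max_xH(x)e^{-|z^Tx|}\le F(z)+F(-z),
\end{equation}
because the first term equals the larger of $F(z)$ and $F(-z)$, and the second is
at most the smaller.

Put $X=\lambda|v^Tx|$. Using the convexity of $e^t$ twice,
\[
e^{X-\E X}\le\tfrac12e^{2X}+\tfrac12e^{-2\E X}
\le\tfrac12e^{2X}+\tfrac12\E e^{-2X}.
\]
Multiply by $H(x)$, maximize over $x$, and take expectations. Since
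$\max\E\le\E\max$, the left side of the lemma is at most
\[
\tfrac12\,\E\Bigl[\max_xH(x)e^{2\lambda|v^Tx|}+\max_xH(x)e^{-2\lambda|v^Tx|}\Bigr].
\]
For either sign of $\lambda$, \eqref{eq:maxmin} bounds this by
$\frac12\E[F(2\lambda v)+F(-2\lambda v)]=\E F(2\lambda v)$.
\end{proof}

The second lemma tests a linear function against the normalized rows only.

\begin{lemma}
\label{lem:max}
For every $z\in\R^d$,
\[
\max_xe^{z^Tx}\le\sum_iw_i\bigl(e^{z^Tu_i}+e^{-z^Tu_i}\bigr).
\]
\end{lemma}

\begin{proof}
Let $x\in K$. By~\eqref{eq:position}, $x=\sum_i(a_i^Tx)\,u_i$. This expresses $x$
as a convex combination of vectors $\pm u_i$, with coefficients $|a_i^Tx|$. In
particular $\norm{x}_2\le1$, so the coefficients satisfy
$|a_i^Tx|=w_i|u_i^Tx|\le w_i$. The claim follows from the convexity of
$x\mapsto e^{z^Tx}$.
\end{proof}

What remains is the usual calculation for a scalar Chernoff bound.

\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
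Let $v_1,\dots,v_N$ be the rows of $SA$, each multiplied by an independent
uniform sign. They are independent copies of a symmetric vector $v$, equal to
$\pm a_i/p_i$ with $i$ drawn with probability $p_i/N$. For $x\in K$ we have
$\norm{SAx}_1=\sum_k|v_k^Tx|$ and $\E|v^Tx|=1/N$. Hence, for any $\lambda\in\R$,
\begin{align}
\E\max_xe^{\lambda(\norm{SAx}_1-1)}
&=\E\max_x\prod_{k=1}^Ne^{\lambda(|v_k^Tx|-\E|v_k^Tx|)}\notag\\
&\le\E\max_x\prod_{k=1}^Ne^{2\lambda v_k^Tx}
\;\le\;2\sum_jw_j\bigl(\E e^{2\lambda v^Tu_j}\bigr)^N .
\label{eq:chain}
\end{align}
The first inequality applies Lemma~\ref{lem:swap} to the $N$ factors in turn. At
step $k$ we condition on all the vectors except $v_k$, and let $H$ be the product
of the other factors in their current form. The second inequality is
Lemma~\ref{lem:max} with $z=2\lambda\sum_kv_k$, followed by independence and
symmetry.

The scalar $v^Tu_j$ has mean zero. From $p_i\ge\kappa w_i$
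and~\eqref{eq:position} we get $|v^Tu_j|\le1/\kappa$ and
\[
\E(v^Tu_j)^2=\frac1N\sum_i\frac{(a_i^Tu_j)^2}{p_i}
\le\frac{u_j^TA^TW^{-1}Au_j}{\kappa N}\le\frac1{\kappa N}.
\]
Since $e^t\le1+t+t^2$ for $|t|\le1$, it follows that
$\E e^{2\lambda v^Tu_j}\le1+4\lambda^2/(\kappa N)$ whenever
$|\lambda|\le\kappa/2$. For such $\lambda$, \eqref{eq:chain} becomes
\[
\E\max_xe^{\lambda(\norm{SAx}_1-1)}\le2D\,e^{4\lambda^2/\kappa}.
\]
If $\bigl|\norm{SAx}_1-1\bigr|>\epsilon$ for some $x\in K$, then the maximum on
the left exceeds $e^{\kappa\epsilon^2/8}$ for one of the two values
$\lambda=\pm\kappa\epsilon/8$. By Markov's inequality, each of these two events
has probability at most
$2D\,e^{\kappa\epsilon^2/16-\kappa\epsilon^2/8}=2D\,e^{-\kappa\epsilon^2/16}$.
\end{proof}

The argument is specific to $\ell_1$, because~\eqref{eq:maxmin} relies on $|t|$
being the maximum of two linear functions. For other values of $p$ we refer
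to~\cite{CP15,DK26}.

\end{document}
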